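\documentclass[leqno]{article}
\usepackage[vcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\lo}{\mathopen{\rbrack}}
\newcommand{\ro}{\mathclose{\lbrack}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cadlag}{c\`{a}dl\`{a}g}

\begin{document}
\title{A Short Proof of the $C^1$-Transformation Formula \\
for Quadratic Variations in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hirai's $C^1$-transformation formula
for quadratic variations of {\cadlag} paths in Banach spaces, without using his
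Condition~(UC) on the partitions. One hypothesis has to be corrected: we assume
a bound on time increments that the original proof uses but that its stated
assumptions do not imply. Without this bound, the statement is true for
one-dimensional paths and false in every higher dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

F\"ollmer~\cite{Foellmer} showed that It\^o's formula holds for every path with
quadratic variation along a sequence of partitions of vanishing mesh. This
class of paths is stable under $C^1$ maps. For finite-dimensional results of
this kind, see Sondermann~\cite{Sondermann} in the continuous case,
Hirai~\cite{Hirai2019} in the {\cadlag} case, and Ananova and
Cont~\cite{AnanovaCont} for path-dependent functionals.
Hirai~\cite{HiraiI,HiraiII} extended the calculus to Banach spaces and to
partitions whose mesh need not vanish.

The main theorem of \cite{HiraiII}, Theorem~5.9, concerns a path
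$Y_t=f(t,X_t)$. Here $X$ has quadratic variation $Q_B(X,X)$ with respect to a
bilinear map $B$, and $f$ is {\cadlag} in $t$ and $C^1$ in $x$. If a second
bilinear map $B'$ satisfies $B'\circ(D_xf\times D_xf)=\Phi\circ B$ for an
operator-valued function $\Phi$, the conclusion is that
\begin{equation} \label{eq:main}
  Q_{B'}(Y,Y)_t
  =\int_0^t \Phi(s-,X_{s-})\dd Q_B(X,X)^{\mathrm c}_s
  +\sum_{0<s\le t}B'(\Delta Y_s,\Delta Y_s).
\end{equation}
The proof there, the only one we know in this generality, follows the
finite-dimensional argument of \cite[Section~2.1]{Hirai2019}. It splits the
discrete quadratic variation of $Y$ into eight sums. Seven are handled with a
three-part condition on the partitions, called (UC). The remaining one needs a
limit theorem for weighted quadratic sums, whose proof occupies Section~6 of
\cite{HiraiI}. The purpose of this paper is to give a simpler proof.

Before outlining the argument, we must explain a correction. Let $K$ be a
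compact convex set containing $X([0,T])$, and let $V$ denote total variation.
The hypothesis on the time variable in \cite{HiraiII} is \emph{uniformly finite
variation}, which on $[0,T]\times K$ reads
\begin{equation} \tag{U} \label{eq:U}
  \sup_{x\in K}V(f(\cdot,x);[0,T])<\infty.
\end{equation}
In the estimates of the terms $I_2^{(n)}$, $I_6^{(n)}$, and $I_7^{(n)}$ of that
proof, this supremum is used to bound a sum in which $x$ changes from one
interval to the next. What those estimates use is
\begin{equation} \tag{V} \label{eq:V}
  \sup_n\sum_{\lo r,u]\in\pi_n^t}\norm{f(u,X_u)-f(r,X_u)}<\infty,
  \qquad 0<t\le T,
\end{equation}
where $\pi_n^t$ is the partition $\pi_n$ cut off at $t$. Condition~\eqref{eq:U}
does not imply \eqref{eq:V}, and \emph{the theorem as printed is false}
(Proposition~\ref{prop:counter}). We therefore prove it under \eqref{eq:V}. In
particular, our result applies if the supremum in \eqref{eq:U} is moved inside
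the variation sums, that is, if $t\mapsto f(t,\cdot)|_K$ has finite variation
in the supremum norm. Nothing else is restricted: the Banach spaces and
bilinear maps are arbitrary, the quadratic variation may be weak or strong, and
the mesh need not vanish. Condition~(UC) is dropped.

Our proof compares each squared increment of $Y$ with the squared increment of
$X$ weighted by $\Phi$ at the \emph{right} endpoint of the interval. With this
choice, convergence of the weighted sums follows in a few lines from the
definition of quadratic variation (Lemma~\ref{lem:riemann}). A single
inequality then shows that only the jumps contribute to the difference
(Lemma~\ref{lem:jumps}).

Several ingredients come from earlier work. The separation of large and small
jumps is F\"ollmer's~\cite{Foellmer}, and Lowther~\cite[Lemma~2.2]{Lowther} has
a probabilistic criterion close to Lemma~\ref{lem:jumps}. The notion of left
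approximation and the first-order expansion of the increments of $Y$ are taken
from Hirai~\cite{HiraiI,HiraiII}. Russo and
Vallois~\cite[Section~4.1]{RussoVallois} use a single remainder for continuous
real processes. Quadratic sums with right-endpoint weights appear in Chiu and
Cont~\cite[Section~2.2]{ChiuCont}, in finite dimensions and with vanishing
mesh. Our observation is that, with these weights, left approximation alone
carries the whole proof.

Section~2 fixes the notation. Section~3 contains the theorem, its proof, and
the corollaries for tensor quadratic variations. Section~4, which is not needed
for that proof, determines the spaces in which \eqref{eq:U} is sufficient.

\section{Settings}

All Banach spaces are real, and $\mathcal L(E,F)$ carries the operator norm.
For a bounded bilinear map $B\colon E\times E\to E_1$ we abbreviate
$B[x]=B(x,x)$. A \emph{modulus} is a nondecreasing function
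$\omega\colon\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with $\omega(0+)=0$.

We fix $T>0$ and a sequence $(\pi_n)$ of partitions of $\mathbb R_{\ge0}$. Each
is a set of intervals $\lo t_i,t_{i+1}]$ with $0=t_0<t_1<\dots\to\infty$. Put
\[
  \pi_n^t=\{\lo r,u\wedge t] \mid \lo r,u]\in\pi_n,\ r<t\}.
\]
For $0<s\le t$, let $\lo r_n(s),u_n(s)]$ be the interval of $\pi_n^t$
containing $s$. The point $r_n(s)$ does not depend on $t$. For a {\cadlag} path
$Z$ and $I=\lo r,u]$, we write $\delta Z(I)=Z_u-Z_r$ and
$\Delta Z_s=Z_s-Z_{s-}$.

\begin{Def}[Hirai~\cite{HiraiI,HiraiII}]
Let $X\colon[0,T]\to E$ be {\cadlag}.
\begin{enumerate}
\item[(i)] A {\cadlag} path $Q=Q_B(X,X)$ of finite variation in $E_1$ is the
  \emph{strong} (resp.\ \emph{weak}) \emph{$B$-quadratic variation} of $X$ if,
  for every $t$, we have $\Delta Q_t=B[\Delta X_t]$ and
  $\sum_{I\in\pi_n^t}B[\delta X(I)]\to Q_t$ in norm (resp.\ weakly).
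\item[(ii)] $X$ has \emph{finite $2$-variation along $(\pi_n)$} if
  $\sup_n\sum_{I\in\pi_n^t}\norm{\delta X(I)}^2<\infty$ for every $t$.
\item[(iii)] $(\pi_n)$ \emph{approximates $X$ from the left} if
  $X_{r_n(s)}\to X_{s-}$ for every $s\in\lo0,T]$.
\end{enumerate}
\end{Def}

As in \cite{HiraiII}, $C_{\mathcal K}(E,F)$ consists of the maps $E\to F$ whose
restrictions to compact sets are continuous, with the topology of uniform
convergence on compact sets. The space $C^1_{\mathcal K}(E,F)$ consists of the
G\^ateaux differentiable $g\in C_{\mathcal K}(E,F)$ with
$Dg\in C_{\mathcal K}(E,\mathcal L(E,F))$, with uniform convergence of both $g$
and $Dg$ on compact sets.

We need two standard facts. First, if $Z$ is a {\cadlag} path on $[0,t]$ in a
Banach space and $\varepsilon>0$, there are $0=s_0<\dots<s_k=t$ such that
\begin{equation} \label{eq:step}
  \norm{Z_v-Z_{v'}}<\varepsilon
  \qquad\text{for } v,v'\in[s_{j-1},s_j\ro,\quad 1\le j\le k.
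\end{equation}
See Billingsley~\cite[Section~12, Lemma~1]{Billingsley}, whose proof applies
unchanged. Thus $Z$ is a uniform limit of step paths, has relatively compact
range, and has only finitely many jumps of norm greater than $\varepsilon$.

Second, let $Q$ be a {\cadlag} path of finite variation in $E_1$, with
continuous part $Q^{\mathrm c}=Q-\sum_{0<s\le\cdot}\Delta Q_s$, and let $\xi$
be {\cadlag} in $\mathcal L(E_1,F_1)$. The Stieltjes integral of $\xi$ over
$\lo0,t]$ has norm at most $V(Q;[0,t])\sup_s\norm{\xi_s}$, and
\begin{equation} \label{eq:stieltjes}
  \int_{\lo0,t]}\xi_s\dd Q_s
  =\int_0^t\xi_{s-}\dd Q^{\mathrm c}_s+\sum_{0<s\le t}\xi_s\Delta Q_s,
\end{equation}
where the series converges absolutely. We may write $\xi_{s-}$ in the integral
against $Q^{\mathrm c}$ because $\xi$ has only countably many jumps.

\section{\texorpdfstring{$C^1$}{C1}-transformations}

Let $E$, $E_1$, $F$, $F_1$ be Banach spaces, and let
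$B\colon E\times E\to E_1$ and $B'\colon F\times F\to F_1$ be bounded bilinear
maps.

\subsection{The main theorem}

\begin{Th} \label{th:main}
Let $K\subset E$ be compact and convex, and let $X\colon[0,T]\to K$ be a
{\cadlag} path with strong (resp.\ weak) $B$-quadratic variation and finite
$2$-variation along $(\pi_n)$. Let $f\colon[0,T]\to C^1_{\mathcal K}(E,F)$ and
$\Phi\colon[0,T]\to C_{\mathcal K}(E,\mathcal L(E_1,F_1))$ be {\cadlag} paths
such that
\begin{equation} \label{eq:commute}
  B'[D_xf(s,x)v]=\Phi(s,x)B[v],\qquad s\in[0,T],\ x\in K,\ v\in E.
\end{equation}
Assume \eqref{eq:V}, and assume that $(\pi_n)$ approximates
$(X,f(\cdot,x),\Phi(\cdot,x))$ from the left for each $x\in K$. Then
$Y=f(\cdot,X_\cdot)$ has strong (resp.\ weak) $B'$-quadratic variation on
$[0,T]$, given by \eqref{eq:main}.
\end{Th}

The proof uses two lemmas, in which $t\in\lo0,T]$ is fixed.

\begin{Lem} \label{lem:riemann}
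Suppose that a {\cadlag} path $X$ has strong (resp.\ weak) $B$-quadratic
variation $Q$ and finite $2$-variation along $(\pi_n)$, and that $(\pi_n)$
approximates $X$ from the left. Then for every {\cadlag}
$\xi\colon[0,t]\to\mathcal L(E_1,F_1)$,
\begin{equation} \label{eq:riemann}
  \sum_{I=\lo r,u]\in\pi_n^t}\xi_uB[\delta X(I)]
  \longrightarrow\int_{\lo0,t]}\xi_s\dd Q_s
\end{equation}
in norm (resp.\ weakly).
\end{Lem}

\begin{proof}
For $0<s\le t$, removing the last interval of $\pi_n^s$ gives
\[
  \sum_{I=\lo r,u]\in\pi_n^t,\ u<s}B[\delta X(I)]
  =\sum_{I\in\pi_n^s}B[\delta X(I)]-B[X_s-X_{r_n(s)}]
  \longrightarrow Q_s-B[\Delta X_s]=Q_{s-}.
\]
Since $Q_0=0$ and bounded operators preserve both modes of convergence, this
proves \eqref{eq:riemann} for $\xi=L1_{[0,s\ro}$ with
$L\in\mathcal L(E_1,F_1)$. For constant $\xi$, it holds by the definition of
$Q$. By \eqref{eq:step}, finite sums of paths of these two kinds are uniformly
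dense in the {\cadlag} paths on $[0,t]$. The general case follows, because both
sides of \eqref{eq:riemann} are linear in $\xi$ and are bounded by a constant
independent of $n$ times $\sup_s\norm{\xi_s}$.
\end{proof}

\begin{Lem} \label{lem:jumps}
Let $Z$ be a {\cadlag} path in a closed subset $M$ of a Banach space,
approximated from the left by $(\pi_n)$. Let $H\colon M\times M\to F_1$ be
continuous and zero on the diagonal. Suppose that
\begin{equation} \label{eq:small}
  \norm{H(Z_r,Z_u)}\le\omega(\norm{\delta Z(I)})\,w(I)
  \qquad\text{for all $n$ and $I=\lo r,u]\in\pi_n^t$},
\end{equation}
where $\omega$ is a modulus, $w\ge0$, and
$W=\sup_n\sum_{I\in\pi_n^t}w(I)<\infty$. Then
\[
  \sum_{\lo r,u]\in\pi_n^t}H(Z_r,Z_u)
  \longrightarrow\sum_{0<s\le t}H(Z_{s-},Z_s)
\]
in norm, and the series converges absolutely.
\end{Lem}

\begin{proof}
\emph{Step 1: The interval containing a given jump.}
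If $\Delta Z_s\ne0$, then $u_n(s)\to s$. Otherwise there is an $s'>s$ with
$u_n(s)\ge s'$ for infinitely many $n$. For these $n$ we have $r_n(v)=r_n(s)$
for all $v\in\lo s,s']$, so left approximation gives $Z_{v-}=Z_{s-}$. Letting
$v\downarrow s$ yields $Z_s=Z_{s-}$, a contradiction.

Hence $H(Z_{r_n(s)},Z_{u_n(s)})\to H(Z_{s-},Z_s)$ at each jump time $s$, and
any finitely many jump times lie in distinct intervals of $\pi_n^t$ for large
$n$. By \eqref{eq:small}, every finite partial sum of
$\sum_s\norm{H(Z_{s-},Z_s)}$ is therefore at most
$\omega(2\sup_s\norm{Z_s})W$.

\emph{Step 2: Intervals without a large jump.}
Fix $\varepsilon>0$, and let
$D_\varepsilon=\{s\in\lo0,t]\mid\norm{\Delta Z_s}>\varepsilon\}$. Choose
$s_0,\dots,s_k$ as in \eqref{eq:step}, and take $n$ so large that
$\norm{Z_{s_j-}-Z_{r_n(s_j)}}<\varepsilon$ for $1\le j\le k$. Let
$I=\lo r,u]\in\pi_n^t$ be disjoint from $D_\varepsilon$. If $I$ contains no
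$s_j$, then $\norm{\delta Z(I)}<\varepsilon$. Otherwise let $s_j$ be the last
of these points in $I$. Then $r=r_n(s_j)$, and
\[
  \norm{\delta Z(I)}
  \le\norm{Z_u-Z_{s_j}}+\norm{\Delta Z_{s_j}}+\norm{Z_{s_j-}-Z_r}
  \le3\varepsilon.
\]
Using \eqref{eq:small} on these intervals and Step~1 on those that meet the
finite set $D_\varepsilon$, we get
\[
  \varlimsup_{n\to\infty}
  \Bigl\lVert\sum_{\lo r,u]\in\pi_n^t}H(Z_r,Z_u)
  -\sum_{s\in D_\varepsilon}H(Z_{s-},Z_s)\Bigr\rVert
  \le\omega(3\varepsilon)W.
\]
Now let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $t\in\lo0,T]$, and put $Q=Q_B(X,X)$ and $\xi_s=\Phi(s,X_s)$.

\emph{Step 1: Choice of $Z$ and $H$.}
Consider the {\cadlag} path
\[
  Z_s=(X_s,f(s,\cdot)|_K,\Phi(s,\cdot)|_K)
  \quad\text{in}\quad
  M=K\times C(K,F)\times C(K,\mathcal L(E_1,F_1)),
\]
with supremum norms on the function spaces and the maximum norm on the product.
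The range of $Z$ is relatively compact. By the assumed left approximation at
each $x\in K$, the sequence $(Z_{r_n(s)})_n$ has no cluster point other than
$Z_{s-}$. Hence $(\pi_n)$ approximates $Z$ from the left.

Evaluation $(x,g)\mapsto g(x)$ is jointly continuous. Thus $Y$ and $\xi$ are
{\cadlag}, with $Y_{s-}=f(s-,X_{s-})$ and $\xi_{s-}=\Phi(s-,X_{s-})$, and
\[
  H\bigl((x,g,\varphi),(y,h,\psi)\bigr)=B'[h(y)-g(x)]-\psi(y)B[y-x]
\]
is continuous on $M\times M$. It vanishes on the diagonal, and for
$I=\lo r,u]$,
\begin{equation} \label{eq:split}
  B'[\delta Y(I)]=\xi_uB[\delta X(I)]+H(Z_r,Z_u).
\end{equation}

\emph{Step 2: The estimate.}
The paths $s\mapsto D_xf(s,\cdot)|_K$ and $s\mapsto\Phi(s,\cdot)|_K$ have
relatively compact ranges in the supremum norm. All these functions on $K$
therefore have a common bound $C$ and a common modulus of continuity $m\le2C$.
For $I=\lo r,u]$, set
\[
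  a=\norm{f(u,X_u)-f(r,X_u)},\qquad
  b=\norm{\delta X(I)},\qquad
  \eta=\norm{\delta Z(I)}\ge\max(a,b).
\]
Write $\delta Y(I)=p+e$ with $p=D_xf(r,X_r)\delta X(I)$, so that
$\norm p\le Cb$. The mean value inequality on the segment
$[X_r,X_u]\subset K$ gives $\norm e\le a+m(\eta)b$. We also have
$\norm{\xi_u-\xi_r}\le\eta+m(\eta)$. By \eqref{eq:commute},
\[
  H(Z_r,Z_u)=B'[p+e]-B'[p]-(\xi_u-\xi_r)B[\delta X(I)].
\]
Since $\norm{B'[p+e]-B'[p]}\le\norm{B'}\norm e(\norm e+2\norm p)$, it follows
that
\begin{equation} \label{eq:estimate}
\begin{split}
  \norm{H(Z_r,Z_u)}
  &\le\norm{B'}(a+m(\eta)b)(a+4Cb)+\norm B(\eta+m(\eta))b^2\\
  &\le c\,\bigl\{a^2+ab+(\eta+m(\eta))b^2\bigr\},
\end{split}
\end{equation}
where $c$ depends only on $C$, $\norm B$, and $\norm{B'}$. As
$a^2+ab\le2\eta a$, we obtain \eqref{eq:small} with
$\omega(\eta)=c(2\eta+m(\eta))$ and $w(I)=a+b^2$. Here $W<\infty$ by
\eqref{eq:V} and the finite $2$-variation of $X$.

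\emph{Step 3: Passage to the limit.}
Sum \eqref{eq:split} over $\pi_n^t$. By Lemmas~\ref{lem:riemann}
and~\ref{lem:jumps},
\[
  \sum_{I\in\pi_n^t}B'[\delta Y(I)]\longrightarrow
  \int_{\lo0,t]}\xi_s\dd Q_s
  +\sum_{0<s\le t}\bigl\{B'[\Delta Y_s]-\xi_s\Delta Q_s\bigr\}
\]
in norm (resp.\ weakly). By \eqref{eq:stieltjes}, this limit is the right-hand
side of \eqref{eq:main}. The series $\sum_sB'[\Delta Y_s]$ converges
absolutely, being the sum of two absolutely convergent series. As a function of
$t$, the limit is therefore {\cadlag} and of finite variation, with jumps
$B'[\Delta Y_t]$.
\end{proof}

For paths defined on $\mathbb R_{\ge0}$, the theorem gives \eqref{eq:main} for
all $t\ge0$ whenever its hypotheses hold for arbitrarily large $T$, with $K$
depending on $T$.

\subsection{Tensor quadratic variations}

Let $\alpha$ be a uniform crossnorm, and let ${^\alpha[X,X]}$ denote the
quadratic variation for the canonical map
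$E\times E\to E\widehat\otimes_\alpha E$. We use only the following property:
operators $L_1,L_2\in\mathcal L(E,F)$ induce an operator
$L_1\otimes L_2\colon E\widehat\otimes_\alpha E\to F\widehat\otimes_\alpha F$
of norm at most $\norm{L_1}\norm{L_2}$. In this subsection, $X$ is a {\cadlag}
path with strong (resp.\ weak) $\alpha$-tensor quadratic variation and finite
$2$-variation along $(\pi_n)$. The next two results correspond to
Corollaries~5.13 and~5.14 of \cite{HiraiII}.

\begin{Cor} \label{cor:tensor}
Let $K\supset X([0,T])$ be compact and convex, and let
$f\colon[0,T]\to C^1_{\mathcal K}(E,F)$ be a {\cadlag} path satisfying
\eqref{eq:V}. If $(\pi_n)$ approximates $(X,f(\cdot,x),D_xf(\cdot,x))$ from the
left for each $x\in K$, then $Y=f(\cdot,X_\cdot)$ has the strong (resp.\ weak)
quadratic variation
\begin{equation} \label{eq:tensor}
  {^\alpha[Y,Y]}_t
  =\int_0^tD_xf(s-,X_{s-})^{\otimes2}\dd\,{^\alpha[X,X]}^{\mathrm c}_s
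  +\sum_{0<s\le t}(\Delta Y_s)^{\otimes2}.
\end{equation}
\end{Cor}

\begin{proof}
The map $L\mapsto L\otimes L$ is Lipschitz on bounded sets. Hence
$\Phi=(D_xf)^{\otimes2}$ satisfies the hypotheses of Theorem~\ref{th:main}.
\end{proof}

\begin{Cor}
Let $A$ be a {\cadlag} path of finite variation in a Banach space $G$, and let
$(\pi_n)$ approximate $(A,X)$ from the left. Let $g\colon G\times E\to F$ be
Lipschitz on compact sets and G\^ateaux differentiable in the second variable,
with $D_xg\in C_{\mathcal K}(G\times E,\mathcal L(E,F))$. Then
\eqref{eq:tensor} holds for $f(t,x)=g(A_t,x)$.
\end{Cor}

\begin{proof}
Let $K$ be the closed convex hull of $X([0,T])$, and let $K_A$ be the closure
of $A([0,T])$. Both are compact. For every compact $K'\subset E$, the maps $g$
and $D_xg$ are uniformly continuous on $K_A\times K'$. This gives the {\cadlag}
and left-approximation hypotheses of Corollary~\ref{cor:tensor}. The sums in
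\eqref{eq:V} are at most $V(A;[0,T])$ times the Lipschitz constant of $g$ on
$K_A\times K$.
\end{proof}

\section{Remarks on uniformly finite variation}

We first show that \eqref{eq:U} cannot replace \eqref{eq:V}, even if (UC) is
assumed. For a family of continuous paths, Condition~(UC) of
\cite[Definition~5.2]{HiraiII} says only that, for each $t$, the oscillations
on $I\cap[0,t]$ tend to zero as $n\to\infty$, uniformly over $I\in\pi_n$ and
over the family.

\begin{Prop} \label{prop:counter}
There are a continuous path $X\colon\mathbb R_{\ge0}\to[0,1]^2$, a function
$f\colon\mathbb R_{\ge0}\times\mathbb R^2\to\mathbb R$, and partitions
$(\pi_n)_{n\ge1}$ with mesh tending to zero such that:
\begin{enumerate}
\item[(i)] each $f(t,\cdot)$ is $C^1$, and $t\mapsto(f(t,\cdot),D_xf(t,\cdot))$
  is continuous in the supremum norm;
\item[(ii)] $\sup_{x\in\mathbb R^2}\sup_{t>0}V(f(\cdot,x);[0,t])<\infty$;
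\item[(iii)] $\sum_{I\in\pi_n^t}\norm{\delta X(I)}^2\to0$ for every $t$;
\item[(iv)] $Y=f(\cdot,X_\cdot)$ satisfies
  $\sum_{I\in\pi_n^1}\lvert\delta Y(I)\rvert^2\ge2$ for every $n$.
\end{enumerate}
\end{Prop}

Take $K=[0,1]^2$, $B=\otimes$, $B'(y,z)=yz$, and $\Phi=(D_xf)^{\otimes2}$. Left
approximation and (UC) follow from continuity and the vanishing mesh, so all
the hypotheses of Theorem~5.9 and Corollary~5.13 of \cite{HiraiII} hold. The
right-hand side of \eqref{eq:main} is zero by (iii) and the continuity of $Y$,
and so (iv) contradicts both statements. The example transfers to any Banach
space of dimension at least two, by composing $f$ with a bounded projection
onto a plane.

\begin{proof}
The path will visit many points, and at each one a small bump of $f$ will rise
and fall repeatedly. The path meets every bump, while a fixed $x$ meets at most
one at each scale.

\emph{Step 1: The path.}
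For $k\ge1$, let $\tau_k=1-1/k$, $J_k=[\tau_k,\tau_{k+1}]$, and
\[
  G_k=\{k^{-5}(i,j)\mid i,j\in\{1,\dots,k^4\}\}\subset[0,1/k]^2.
\]
Choose disjoint nondegenerate closed intervals $J_{k,p}$, $p\in G_k$, in the
interior of $J_k$. Set $X=p$ on $J_{k,p}$, set $X=0$ at each $\tau_k$ and on
$[1,\infty\ro$, and interpolate linearly in between. Then $X$ is Lipschitz on
each $[0,\tau_k]$. It is continuous at $1$ because $X(J_k)\subset[0,1/k]^2$.

\emph{Step 2: The function.}
Divide each $J_{k,p}$ into $2k^4$ equal intervals, called \emph{$k$-cells}.
There are $2k^{12}$ of them in $J_k$. Let $\theta$ move linearly from $0$ to
$k^{-6}$ and from $k^{-6}$ to $0$, alternately, on the successive cells of each
$J_{k,p}$. Put $\theta=0$ outside all the cells. Fix a $C^1$ function
$\chi\colon\mathbb R^2\to[0,1]$ with $\chi(0)=1$ and $\chi(x)=0$ for
$\norm x\ge1/2$. Define
\[
  f(t,x)=\theta(t)\,\chi(k^5(x-p))\qquad\text{for } t\in J_{k,p},
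\]
and $f(t,x)=0$ at all other times. Then $Y=\theta$.

The continuity in (i) is clear at $t\ne1$. It holds at $t=1$ because
$\lvert f\rvert\le k^{-6}$ and $\norm{D_xf}\le k^{-1}\sup\norm{D\chi}$ on
$J_k\times\mathbb R^2$. For fixed $x$ and $k$, at most one $p\in G_k$ satisfies
$\norm{x-p}<k^{-5}/2$. Hence $V(f(\cdot,x);J_k)\le2k^4k^{-6}=2k^{-2}$. Summing
over $k$ and using continuity at $1$ proves (ii).

\emph{Step 3: The partitions.}
Let $\pi_n$ contain all the $n$-cells, taken half-open, and the interval
$\lo\tau_{n+1},1]$. Each of these has length at most $1/n$, and the increment
of $X$ over it is zero. The path $X$ is Lipschitz on $[0,\tau_{n+1}]$ and
constant after time $1$. We can therefore divide the rest of the half-line so
finely that $\pi_n$ has mesh at most $1/n$ and
$\sum_{I\in\pi_n}\norm{\delta X(I)}^2\le1/n$. Cutting off at $t$ creates at
most one new interval, whose increment tends to zero by continuity. This proves
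(iii). The $n$-cells alone contribute $2n^{12}(n^{-6})^2=2$ to the sum in (iv).
\end{proof}

In dimension one, the statement of \cite{HiraiII} is true as printed, and again
(UC) is unnecessary. We use an idea of Lowther~\cite[Lemma~2.4]{Lowther}, which
is to bound a squared time increment by an integral over the space variable.

\begin{Prop}
If $E=\mathbb R$, then Theorem~\ref{th:main} holds with \eqref{eq:U} in place
of \eqref{eq:V}.
\end{Prop}

\begin{proof}
Let $\ell$ be the length of the interval $K$. If $\ell=0$, then \eqref{eq:U}
implies \eqref{eq:V}, so assume $\ell>0$. In the proof of
Theorem~\ref{th:main}, Condition~\eqref{eq:V} served only to pass from
\eqref{eq:estimate} to the hypothesis of Lemma~\ref{lem:jumps}. We redo that
step with the same notation.

On $K$, the function $g=f(u,\cdot)-f(r,\cdot)$ is bounded by $\eta$, and $g'$
has modulus of continuity $2m$. If $x\in K$ and $0<h\le\ell/2$, then one of
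$x\pm h$ lies in $K$. Comparing $g'(x)$ with the corresponding difference
quotient gives
\[
  \norm{g'(x)}\le\lambda(\eta):=\inf_{0<h\le\ell/2}\{2\eta/h+2m(h)\},
\]
and $\lambda$ is a modulus. Thus $\norm g^2$ is Lipschitz on $K$, and its
derivative is almost everywhere at most $2\lambda(\eta)\norm g$ in absolute
value. Its maximum is at most its mean plus its total variation, so
\[
  a^2=\norm{g(X_u)}^2\le\kappa(\eta)v(I),\quad\text{where}\quad
  \kappa(\eta)=\frac\eta\ell+2\lambda(\eta),\quad
  v(I)=\int_K\norm{g(x)}\dd x.
\]
It follows that $a^2+ab\le(\kappa(\eta)+\kappa(\eta)^{1/2})(v(I)+b^2)$. Since
$\kappa$ is a modulus, \eqref{eq:estimate} gives \eqref{eq:small} with
$w(I)=v(I)+b^2$. Finally, $W<\infty$ because $X$ has finite $2$-variation and
\[
  \sum_{I\in\pi_n^t}v(I)\le\ell\,\sup_{x\in K}V(f(\cdot,x);[0,T]).\qedhere
\]
\end{proof}

\end{document}
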